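\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\vt}{\tilde v}

\title{Randomized Packing of a Knapsack of Unknown Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Items are offered one at a time to a knapsack whose capacity is hidden. An item that fits stays in the knapsack, and an item that does not fit is skipped. Disser, Klimm, Megow, and Stiller proved that the optimal robustness factor of deterministic policies is~$2$, and asked whether randomization helps. We show that it does. For every instance, one can sample in polynomial time an order of the items that, for every capacity, packs an expected value within a factor of $1.65$ of the optimum. We also raise the lower bound for randomized policies, adaptive or not, from $9/8$ to $1.318$.

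For unit densities, where the deterministic optimum is the golden ratio, we achieve the factor $3/2$ and prove a lower bound of $73/60$. If every item is available in unlimited supply, we achieve $\ln 4\approx1.386$, and the lower bound of $1.318$ still applies.
\end{abstract}

\section{Introduction}

In the \emph{oblivious knapsack problem} we know the sizes and values of a set of items, but not the capacity of the knapsack. We try the items one after another. An item is packed irrevocably if there is room for it, and is skipped otherwise. A policy has \emph{robustness factor} $\alpha$ if, whatever the capacity, the best packing is worth at most $\alpha$ times the packing of the policy. A policy is \emph{universal} if it commits to an order of the items in advance.

Disser, Klimm, Megow, and Stiller~\cite{DKMS} settled the deterministic problem. Every instance has a universal policy with factor $2$, and no smaller factor can be guaranteed even by adaptive policies. Their lower bound chooses the capacity in response to the first item of the policy, so it does not apply when this item is random. The journal version of their paper leaves open how much can be gained by randomization. To our knowledge, no factor below $2$ has been obtained since.

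We give a randomized universal policy with robustness factor $1.19\ln4<1.65$ that can be sampled in polynomial time. It first rounds the values to randomly shifted powers of two, at the cost of a factor $\ln4$. The rounded instance need not have a policy that is optimal for all capacities, and our main contribution is a policy with factor $1.19$ for such instances. It repeatedly draws the next item from an explicit distribution. For every capacity, the expected loss from committing to the drawn item is at most $0.19$ times the expected rounded value packed in this step.

In the other direction, we show that no randomized policy guarantees a factor of $1.318$. We do not determine the optimal randomized factor, which remains open between $1.318$ and $1.65$.

We obtain smaller factors in two further settings. If the value of each item equals its size, a single sorting step achieves the factor $3/2$. This beats the golden ratio $\varphi\approx1.618$, which is optimal for deterministic policies~\cite{DKMS}. If each item may be packed arbitrarily often, we locate the optimal randomized factor between $1.318$ and $\ln4<1.387$.

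\subsection*{Related work}

Closest to our work, apart from~\cite{DKMS}, is that of Kawase, Sumita, and Fukunaga~\cite{KSF}. They restate the question about randomization and prove a lower bound of $9/8$ for randomized policies. They also give policies with constant factors for monotone \emph{submodular} objectives. Klimm and Knaack~\cite{KK} improve the deterministic factor for such objectives as a function of the curvature, and recover the factor $2$ in the additive case. M\"unch, Raach, and de~Vries~\cite{MRV} study universal policies for submodular objectives. If packing has to stop at the first item that does not fit, no constant factor is possible in general, even with randomization~\cite{KSF}. Megow and Mestre~\cite{MM} compute nearly instance-optimal orders for that model.

The factor $\ln4$ is familiar from \emph{robust matchings}, a problem with an unknown cardinality bound introduced by Hassin and Rubinstein~\cite{HR}. Matuschke, Skutella, and Soto~\cite{MSS} beat the deterministic optimum for this problem by rounding to randomly shifted powers of two, and we use their rounding unchanged. In their setting the rounded instance has a solution that is optimal for all bounds at once, which fails in ours. Kobayashi and Takazawa~\cite{KT} consider randomized solutions for a knapsack of known capacity with an unknown cardinality bound. Han, Kawase, and Makino~\cite{HKM} study randomization for \emph{online} knapsack problems, where the capacity is known and the future items are not.

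\section{Preliminaries}

An instance is a set $\I$ of $n$ items with rational values $v(i)\ge0$ and sizes $l(i)>0$. Functions on items are extended to sets by summation. Items of value zero can be tried last, so we assume that all values are positive. We write $x^+=\max\{x,0\}$.

A deterministic \emph{policy} selects the next untried item based on which of the earlier attempts succeeded. The item is packed if its size does not exceed the remaining capacity. A \emph{universal} policy is a fixed order of the items. A \emph{randomized} (universal) policy is a probability distribution over deterministic (universal) policies. We write $\Pi(C)$ for the set that a policy $\Pi$ packs for capacity $C$, and $\OPT(\I,C)$ for a most valuable set of size at most $C$. A randomized policy is \emph{$\alpha$-robust} if
\[
v(\OPT(\I,C))\le\alpha\,\E[v(\Pi(C))]\qquad\text{for all }C\ge0 .
\]
Thus, as in~\cite{KSF}, the capacity does not depend on the random choices.

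All our algorithms draw one number $\theta$ uniformly from $[0,1)$ and work with the \emph{rounded values}
\[
\vt(i)=2^{\theta+\lfloor\log_2v(i)-\theta\rfloor}.
\]
The ratio of two rounded values is a power of two. Since $\log_2(v(i)/\vt(i))$ is uniform on $[0,1)$, we have the following.

\begin{lemma}[cf.~\cite{MSS}]\label{lem:round}
The rounded value $\vt(i)$ has density $1/(z\ln2)$ on the interval $v(i)/2<z\le v(i)$. In particular, $\E[\vt(i)]=v(i)/\ln4$.
\end{lemma}

We also use a standard property of powers of two.

\begin{lemma}\label{lem:subset}
Let $K$ be a power of two. If some powers of two, each at most $K$, add up to at least $K$, then a subset of them adds up to exactly $K$.
\end{lemma}
\begin{proof}
Add the numbers in non-increasing order. Both $K$ and the current sum are multiples of the next number, so the sum cannot skip $K$.
\end{proof}

\section{Solving the Oblivious Knapsack Problem with Randomization}\label{sec:main}

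In this section we construct a $1.65$-robust randomized universal policy, show that it can be sampled efficiently, and prove the lower bound.

We divide all rounded values by the smallest one and call the resulting numbers $w(i)\in\{1,2,4,\dots\}$ \emph{weights}. The words \emph{light} and \emph{heavy} always refer to weights, never to sizes.

Even for such weights, some loss is unavoidable. Consider five items with (weight, size) equal to $(1,4)$, $(2,2)$, $(2,5)$, $(4,6)$, and $(8,20)$. Starting with one of the first three items is suboptimal for capacity $6$. Starting with the fourth is suboptimal for capacity $22$, and starting with the fifth is suboptimal for capacity $20$. Our algorithm balances these risks by choosing every item of the order at random.

We describe this choice for a nonempty set $N$ of items that have not yet been placed in the order. The letters $J,K,L,M$ denote powers of two. For $A\subseteq N$, let $A_{<L}$ and $A_{\ge L}$ be the sets of items of $A$ of weight less than $L$ and at least $L$. A \emph{class} is a weight that occurs in $N$. The \emph{leader} $a_K$ of class $K$ is an item of minimum size among those of weight $K$. For integers $x\ge0$, let
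\[
c_K(x)=\min\{\,l(A)\mid A\subseteq N_{<K},\ w(A)\ge x\,\},
\]
where $\min\emptyset=\infty$. We say that class $K$ is \emph{avoidable at $x$} if
\[
c_K(x+K)<c_K(x)+l(a_K).
\]
In particular, this requires the left-hand side to be finite. The lightest class is not avoidable at $0$. Let $B$ be the heaviest class that is not avoidable at $0$, and set $p_B=0$. For each class $K>B$, let $p_K$ be the largest $x$ at which $K$ is avoidable.

Packing a leader is risky in two ways. If the optimum consists of items lighter than $K$, then packing $a_K$ may lose up to $p_K$. If the optimum consists of an item of weight $K$ and light items of total weight about $J<K$, then packing $a_J$ may lose about $J-p_K$. We give $a_K$ enough probability to compensate for losses of the second kind. We then show that the resulting losses of the first kind are affordable.

Fix
\[
\gamma=0.19 .
\]
We define a \emph{mass} $u_K\ge0$ for every $K$, and call $K$ \emph{active} if $u_K>0$. Each active $K$ also receives a \emph{discount} $\eta_K$. We set $u_B=1$, and $u_K=0$ if $K<B$ or $K$ is not a class. For the classes $K>B$, in increasing order, we set
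\begin{equation}\label{eq:mass}
u_K=\frac1\gamma\sum_{J<K\text{ active}}u_J\Bigl(1-\eta_J-\frac{p_K}{J}\Bigr)^{+}.
\end{equation}
For an active class $K$, including $K=B$, let
\[
q_K=\frac{p_K}{K},\qquad
\Gamma_K=\{M\le K\text{ active}\mid M>p_K\text{ or }M=K/4\},\qquad
V_K=\sum_{M\in\Gamma_K}u_M,
\]
and
\begin{equation}\label{eq:eta}
\eta_K=\begin{cases}
\min\{\gamma,\ \gamma V_K/u_K-q_K\}&\text{if }q_K<1/4,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The algorithm \textsc{RandUniversal} (Algorithm~\ref{alg:main}) recomputes these quantities after each step. None of them depends on the capacity or on the outcome of an attempt.

\begin{algorithm}[tb]
\DontPrintSemicolon
\KwIn{set of items $\I$}
\KwOut{random order $\Pi$ of the items}
\caption{\textsc{RandUniversal}($\I$)}\label{alg:main}
draw $\theta$ uniformly from $[0,1)$ and compute the weights $w$\;
$N\leftarrow\I$, \ $\Pi\leftarrow$ empty sequence\;
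\While{$N\ne\emptyset$}{
compute the leaders $a_K$ and the masses $u_K$ for $N$\;
draw an active class $K$ with probability proportional to $u_K/K$\;
append $a_K$ to $\Pi$ and delete it from $N$\;
}
\Return $\Pi$\;
\end{algorithm}

\begin{theorem}\label{thm:main}
The algorithm \textsc{RandUniversal} yields a randomized universal policy with robustness factor $1.19\ln4<1.65$.
\end{theorem}

The proof needs three exchange properties of the weights, a bound on the masses, and an analysis of a single step. The set $N$ is fixed in all of the following lemmas. We start by showing that $p_K$ is a threshold.

\begin{lemma}\label{lem:mono}
If a class $K$ is avoidable at $y$, then it is avoidable at every $x$ with $0\le x\le y$.
\end{lemma}
\begin{proof}
Since $c_K(y+K)$ is finite, so are all values below. It suffices to show that
\[
c_K(x+K)+c_K(y)\le c_K(x)+c_K(y+K).
\]
Let $A$ attain $c_K(x)$ and let $D$ attain $c_K(y+K)$. If $w(D\setminus A)\ge K$, Lemma~\ref{lem:subset} gives a set $E\subseteq D\setminus A$ of weight $K$. The sets $A\cup E$ and $D\setminus E$ then prove the inequality. Otherwise $w(A)\ge w(A\cap D)>y$ and $w(D)\ge x+K$, so the sets $D$ and $A$ prove it.
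\end{proof}

In particular, no class $K\ge B$ is avoidable at any $x>p_K$. This lets us insert a leader for free whenever enough light items are present.

\begin{lemma}\label{lem:insert}
Let $J\ge B$ be a class and let $A\subseteq N$. Suppose that $A$ contains an item of weight $J$, or that $w(A_{<J})>J+p_J$. Then, by exchanging only items of weight at most $J$, we can turn $A$ into a set that contains $a_J$, without increasing its size or decreasing its weight. If $p_J<J$, the hypothesis holds whenever $w(A_{<2J})\ge2J$.
\end{lemma}
\begin{proof}
Assume that $a_J\notin A$. If $A$ contains an item of weight $J$, replace it by $a_J$. Otherwise let $x=w(A_{<J})$. As $J$ is not avoidable at $x-J>p_J$, we have
\[
l(A_{<J})\ge c_J(x)\ge c_J(x-J)+l(a_J).
\]
So we can replace $A_{<J}$ by $a_J$ and a set attaining $c_J(x-J)$. For the last statement, note that $A_{<J}=A_{<2J}$ if $A$ has no item of weight $J$.
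\end{proof}

The third exchange property says that items that are heavy compared with $p_K$ can make room for $a_K$.

\begin{lemma}\label{lem:room}
Let $K$ be a class, let $B<L\le K$, and let $t\ge0$ be an integer with $p_K<(t+1)L$. Every set $A\subseteq N_{<K}$ with $w(A_{\ge L})\ge K+tL$ has a subset $E$ with $w(E)=K$ and $l(E)\ge l(a_K)$.
\end{lemma}
\begin{proof}
Let $y=(t+1)L$. Since $w(A)\ge y$, there is a set $F$ attaining $c_K(y)$. We claim that $w(F_{\ge L})\le tL$. Otherwise $w(F_{\ge L})\ge y$, and hence $F=F_{\ge L}$ by minimality. The lightest item of $F$ then belongs to a class $M\ge L>B$, which is avoidable at $0$. We can therefore replace this item by lighter items of total weight at least $M$ and of smaller total size. None of these items is in $F$, so this contradicts the choice of $F$.

It follows that $w(A\setminus F)\ge K$. By Lemma~\ref{lem:subset}, there is a set $E\subseteq A\setminus F$ of weight $K$. As $K$ is not avoidable at $y$,
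\[
c_K(y)+l(a_K)\le c_K(y+K)\le l(F\cup E)=c_K(y)+l(E).\qedhere
\]
\end{proof}

Next, we show that the classes in $\Gamma_K$ have enough mass to pay for both a loss of $p_K$ and the discount of $K$.

\begin{lemma}\label{lem:mass}
Every active class $K$ satisfies
\[
q_K<\tfrac12,\qquad 0\le\eta_K\le\gamma,\qquad (q_K+\eta_K)\,u_K\le\gamma V_K .
\]
\end{lemma}
\begin{proof}
Let $r_K=u_{K/2}/u_K$. We prove the lemma by induction on $K$, together with the inequality
\begin{equation}\label{eq:inv}
\eta_K+\gamma\sqrt{8(1+r_K)}\ \ge\ 1-2\gamma=0.62 .
\end{equation}
Note that \eqref{eq:inv} holds whenever $\eta_K=\gamma$, since $\gamma(1+\sqrt8)>0.72$. This settles $K=B$, where $q_B=0$, $V_B=u_B$, and $\eta_B=\gamma$.

Let $K>B$ be active. Some term of \eqref{eq:mass} is positive, so $p_K<K/2$. Write $q=q_K$ and $r=r_K$, and let $b=\sum_{p_K<J\le K/4}u_J/u_K$. Then $V_K/u_K\ge1+r+b$. Dropping the discounts in \eqref{eq:mass} gives
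\begin{equation}\label{eq:rb}
\gamma\le r(1-2q)+b(1-4q),
\end{equation}
where $b=0$ if $q\ge1/4$. In view of \eqref{eq:eta}, the other two assertions of the lemma follow from
\begin{equation}\label{eq:budget}
q\le\gamma V_K/u_K .
\end{equation}
To prove \eqref{eq:budget}, we distinguish two cases.

\emph{First case: $q<1/4$.} By \eqref{eq:rb}, we have $r+b\ge\gamma/(1-2q)$. It thus suffices to show that $(q-\gamma)(1-2q)\le\gamma^2$. The left-hand side increases on $[0,1/4]$, and at $q=1/4$ it equals $0.03<\gamma^2$.

\emph{Second case: $q\ge1/4$.} Only $J=K/2$ contributes to \eqref{eq:mass}. Hence $J$ is active, $\gamma=r(1-\eta_J-2q)$, and $V_K/u_K=1+r(1+r_J)$. Using $\eta_J\le\gamma$ and \eqref{eq:inv} for $J$, we get
\[
(q-\gamma)(1-\eta_J-2q)\le\tfrac18(1-\eta_J-2\gamma)^2\le\gamma^2(1+r_J).
\]
Multiplying by $r/\gamma$ gives $q-\gamma\le\gamma r(1+r_J)$, which is \eqref{eq:budget}.

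It remains to prove \eqref{eq:inv} for $K$ when $\eta_K<\gamma$. If $r\ge1/3$, it follows from $\eta_K\ge0$ and $\gamma\sqrt{32/3}>0.62$. Let $r<1/3$. Then $r/2<\gamma$, so \eqref{eq:rb} forces $q<1/4$. With $s=1-4q>0$, inequality \eqref{eq:rb} reads $b\ge(\gamma-r/2)/s-r/2$. Therefore
\[
\eta_K\ge\gamma(1+r+b)-q
\ge\gamma-\frac14+\frac{\gamma(\gamma-r/2)}{s}+\frac s4
\ge\gamma-\frac14+\sqrt{\gamma(\gamma-r/2)} .
\]
The function
\[
r\mapsto\gamma-\tfrac14+\sqrt{\gamma(\gamma-r/2)}+\gamma\sqrt{8(1+r)}
\]
is concave on $[0,1/3]$. It exceeds $0.66$ at $r=0$ and $0.627$ at $r=1/3$, which proves \eqref{eq:inv}.
\end{proof}

We now analyze one step for a fixed capacity $C$. Among the subsets of $N$ of size at most $C$ that have maximum weight, let $S$ be one of minimum size. Let $\mathcal F$ be the set of active classes $J$ with $l(a_J)\le C$. For $J\in\mathcal F$, the \emph{loss} from packing $a_J$ is
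\[
\lambda_J=w(S)-\max\{\,w(A)\mid a_J\in A\subseteq N,\ l(A)\le C\,\}.
\]
We call $J\in\mathcal F$ \emph{critical} if $\lambda_J>0$, and we write $x_J=w(S_{<J})$. If $J$ is critical, then by Lemmas~\ref{lem:insert} and~\ref{lem:mass} the set $S$ has no item of weight $J$, and
\begin{equation}\label{eq:x}
x_J\le J+p_J<\tfrac32J .
\end{equation}
If $J$ is critical and $S$ contains an item heavier than $J$, we call the least weight of such an item the \emph{guard} of $J$. The next lemma makes the two kinds of loss precise.

\begin{lemma}\label{lem:loss}
Let $J$ be critical. If $J$ has no guard, then $\lambda_J\le x_J-J$. If $J$ has guard $K$, then $\lambda_J\le x_J-p_K$.
\end{lemma}
\begin{proof}
Without a guard we have $w(S)=x_J$, and the set $\{a_J\}$ proves the claim.

Let $K$ be the guard and let $k\in S$ have weight $K$. Then $K>B$ and $S_{<K}=S_{<J}$. Let $R=S_{<K}\cup\{k\}$. The set $S\setminus R$ has no item lighter than $K$, so we may replace $R$ by any subset of $N_{<K}$ of size at most $l(R)$. If $K$ were avoidable at $x_J$, such a replacement would decrease the size of $S$ without decreasing its weight. Hence $p_K<x_J<2J$, by Lemma~\ref{lem:mono} and \eqref{eq:x}.

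Let $A$ attain $c_K(K+p_K)$. Then
\[
l(A)<c_K(p_K)+l(a_K)\le l(R).
\]
Every set $E\subseteq A$ of weight $K$ satisfies $l(A\setminus E)\ge c_K(p_K)$, and hence $l(E)<l(a_K)$. Lemma~\ref{lem:room} with $L=2J$ and $t=0$ now shows that $w(A_{\ge2J})<K$. Both sides are multiples of $2J$, and $w(A)\ge K$, so $w(A_{<2J})\ge2J$. Replacing $R$ by $A$ decreases the weight by at most $x_J-p_K$. Afterwards, Lemma~\ref{lem:insert} inserts $a_J$ with no further loss.
\end{proof}

Several classes can be critical for the same capacity. The last lemma shows that their losses can be charged to the masses without using any mass twice.

\begin{lemma}\label{lem:step}
For every capacity $C$, we have $\displaystyle\sum_{J\in\mathcal F}\frac{u_J}{J}\,\lambda_J\le\gamma\sum_{J\in\mathcal F}u_J$.
\end{lemma}
\begin{proof}
For a critical class $J$, let $e_J=(x_J/J-1)^++\eta_J$. By Lemma~\ref{lem:loss},
\begin{equation}\label{eq:split}
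\frac{u_J}{J}\,\lambda_J\le u_Je_J+u_J\Bigl(1-\eta_J-\frac{p_K}{J}\Bigr)^{+},
\end{equation}
where $K$ is the guard of $J$, and the second term is absent if there is no guard. By \eqref{eq:mass}, the second terms of all classes with guard $K$ add up to at most $\gamma u_K$. We charge them to $K$. Since $S$ contains an item of weight $K$, either $K\in\mathcal F$ or $u_K=0$.

We charge the first term of \eqref{eq:split} to the set
\[
\Delta_J=\begin{cases}\{J\}&\text{if }e_J\le\gamma,\\ \Gamma_J&\text{otherwise.}\end{cases}
\]
By \eqref{eq:x} we have $e_J\le q_J+\eta_J$. With Lemma~\ref{lem:mass}, this gives $u_Je_J\le\gamma\sum_{M\in\Delta_J}u_M$ in both cases.

We claim that every $M\in\Delta_J\setminus\{J\}$ belongs to $\mathcal F$, is not critical, and is not a guard. If such a class $M$ exists, then $e_J>\gamma\ge\eta_J$. So $x_J>J$, and \eqref{eq:x} gives $J>B$. The set $S_{<J}$ has no subset of weight $J$ and size at least $l(a_J)$, because exchanging it for $a_J$ would give $\lambda_J=0$. Let $B<L\le J$ and $p_J<(t+1)L$. By Lemma~\ref{lem:room}, the items of $S_{<J}$ of weight at least $L$ weigh less than $J+tL$ in total, and hence at most $J+(t-1)L$. Thus
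\begin{equation}\label{eq:light}
w(S_{<L})\ge x_J-J+(1-t)L .
\end{equation}

We have $2M>p_J$, since $M>p_J$ or $2M=J/2$. Applying \eqref{eq:light} with $L=2M$ and $t=0$ gives $w(S_{<2M})\ge2M$. By Lemma~\ref{lem:insert}, we conclude that $M\in\mathcal F$ and $\lambda_M=0$.

Suppose that $M$ is the guard of a critical class $J'$. Then $M>B$, and \eqref{eq:x} gives
\[
w(S_{<M})=x_{J'}<\tfrac32J'\le\tfrac34M .
\]
If $M>p_J$, this contradicts \eqref{eq:light} with $L=M$ and $t=0$. Otherwise $M=J/4\le p_J$. Then $\eta_J=0$, so $e_J>\gamma$ means that $x_J-J>\gamma J=0.76M$. We get a contradiction from \eqref{eq:light} with $L=M$ and $t=1$. This proves the claim.

A critical class does not occur in $S$ and is thus not a guard. Hence each $\Delta_J$ is a subset of $\mathcal F$ that contains no guard. Moreover, as $p_J<J/2$, the set $\Delta_J$ consists of all active classes in some interval with upper end $J$. A critical class $J'<J$ is not in $\Delta_J$, so $J'$ and all of $\Delta_{J'}$ lie below this interval. The sets $\Delta_J$ are therefore pairwise disjoint, and the lemma follows by summing \eqref{eq:split} over the critical classes.
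\end{proof}

Theorem~\ref{thm:main} now follows by induction over the steps of the algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta$. Let $W(N,C)$ be the maximum weight of a subset of $N$ of size at most $C$. Let $\Pi_N$ be the random order that the loop of Algorithm~\ref{alg:main} produces from $N$. We show by induction on $|N|$ that
\begin{equation}\label{eq:ind}
(1+\gamma)\,\E[w(\Pi_N(C))]\ge W(N,C)\qquad\text{for all }C\ge0 .
\end{equation}
This is trivial for $N=\emptyset$. Otherwise the first item is $a_K$ with probability $u_K/(KZ)$, where $Z=\sum_Ju_J/J$. The rest of the order is then distributed as $\Pi_{N\setminus\{a_K\}}$.

If $K\notin\mathcal F$, the item is skipped and $W(N\setminus\{a_K\},C)=W(N,C)$. If $K\in\mathcal F$, the item is packed and
\[
W(N\setminus\{a_K\},\,C-l(a_K))=W(N,C)-\lambda_K-K .
\]
By the induction hypothesis and Lemma~\ref{lem:step},
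\[
(1+\gamma)\,\E[w(\Pi_N(C))]\ge W(N,C)+\frac1Z\sum_{K\in\mathcal F}\frac{u_K}{K}(\gamma K-\lambda_K)\ge W(N,C).
\]

The weights are proportional to $\vt$, and $\vt\le v$. So \eqref{eq:ind} for $N=\I$ yields
\[
(1+\gamma)\,\E[v(\Pi(C))\mid\theta]\ge\vt(\OPT(\I,C)).
\]
By Lemma~\ref{lem:round}, the right-hand side has expectation $v(\OPT(\I,C))/\ln4$.
\end{proof}

The functions $c_K$ are defined by knapsack problems, but these are easy for weights that are powers of two.

\begin{theorem}
The algorithm \textsc{RandUniversal} can be implemented in polynomial time, using only fair random bits, so that it is $1.65$-robust.
\end{theorem}
\begin{proof}
The weights have polynomial encoding length. For $x>0$, a set attaining $c_K(x)$ is inclusion-minimal. If its lightest item has weight $M$, its total weight is therefore $M\lceil x/M\rceil$. So it suffices to find, for at most $n$ targets, a set of minimum size whose weight equals the target.

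This is the coin collector's problem, which the package-merge algorithm of Larmore and Hirschberg~\cite{LH} solves in polynomial time. If the target is odd, that algorithm takes the smallest item of weight $1$ and decreases the target by one. It then merges the other items of weight $1$ into pairs in order of size, drops a leftover item, halves all weights and the target, and repeats.

By Lemma~\ref{lem:mono}, each $p_K$ can be found by binary search. The numbers $u_K$ and $\eta_Ku_K$ arise from the preceding ones by piecewise linear recurrences whose coefficients have polynomial encoding length. They can therefore be computed exactly in polynomial time.

Finally, the weights depend only on which of at most $n+1$ intervals contains $\theta$. With polynomially many fair bits, we can thus sample the order up to total variation distance $10^{-4}$. This changes the expected value by at most $10^{-4}\,v(\OPT(\I,C))$, and $1/(1.19\ln4)-10^{-4}>1/1.65$.
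\end{proof}

We turn to the lower bound. As in the deterministic construction of Disser et al.~\cite{DKMS}, all items have nearly the same size, and the differences grow exponentially with the values. Following Yao's principle~\cite{Yao}, we choose the capacity at random.

\begin{theorem}\label{thm:lower}
There is an instance for which no randomized policy, universal or not, is $1.318$-robust.
\end{theorem}
\begin{proof}
Let $m$ be large. For $i=1,\dots,m$, the instance has three items of \emph{type} $i$, with value $i/m$ and size $s_i=1+4^{i-m-1}\le5/4$. For $k\in\{1,2,3\}$, the capacity $ks_i$ has the following properties. Any $k-1$ items fit, no $k+1$ items fit, and $k$ items fit if and only if all of them have type at most $i$.

Let $\ell=\ln(4/3)$ and $G=\ell^2/(2-2\ell)\approx0.05809$, so that $\int_{3/4}^1(G-\ln z)\,dz/z=G$. We draw a pair $(k,z)$ as follows, and set $C=ks_{\lceil mz\rceil}$.
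\begin{itemize}
\item We take $(1,1)$ with probability $1-\ln2-G$.
\item We take $(2,z)$ with density $1/z$ for $z\in[1/2,1]$.
\item We take $(3,z)$ with density $(G-\ln z)/z$ for $z\in[3/4,1]$.
\end{itemize}
The optimum is at least $kz$, so its expectation is at least
\[
(1-\ln2-G)+1+3\int_{3/4}^1(G-\ln z)\,dz=\frac{11-G-9\ell}{4}-\ln2>1.395 .
\]

Consider a deterministic policy. Its first item always fits. Let $x$ be the value of this item, and let $y$ be the value of the item tried next. With $z'=\lceil mz\rceil/m$, the value packed for $k=1,2,3$ is at most
\[
x,\qquad x+\min\{y,z'\}\cdot\mathbf 1[x\le z'],\qquad x+y+z'\cdot\mathbf 1[\max\{x,y\}\le z'],
\]
respectively. Up to an error of $O(1/m)$, uniformly in $x$ and $y$, the expected value is thus at most
\[
\Phi(x,y)=x+Gy+\int_{\max\{x,1/2\}}^1\frac{\min\{y,z\}}{z}\,dz+\int_{\max\{x,y,3/4\}}^1(G-\ln z)\,dz .
\]
Replacing $x$ by $\max\{x,1/2\}$, and then $y$ by $\max\{x,y\}$, does not decrease $\Phi$. For $1/2\le x\le y\le1$, we have
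\[
\Phi(x,y)\le1+Gy-\int_y^1\Bigl(1-\frac yz\Bigr)dz+\int_y^1(G-\ln z)\,dz=1+G .
\]
By averaging, the bound $1+G+O(1/m)$ holds for randomized policies as well. Since $1.395/(1+G)>1.318$, the theorem follows for large $m$.
\end{proof}

\section{Unit Densities}

We now assume that $v(i)=l(i)$ for all items. Here the random number $\theta$ is the only randomness we need. The algorithm \textsc{RandUniversalUD} sorts the items by non-increasing rounded value, and sorts items of equal rounded value by non-decreasing size. This takes $O(n\log n)$ comparisons.

\begin{theorem}
For unit densities, the algorithm \textsc{RandUniversalUD} yields a randomized universal policy with robustness factor $3/2$.
\end{theorem}
\begin{proof}
Fix a capacity $C$ for which $S=\OPT(\I,C)$ is nonempty, and let $X=\Pi(C)$. Scaling the instance does not change the distribution of the order, so we may assume that $v(S)=1\le C$. Let $T$ be the set of items of $S$ that are larger than $1/3$. Then $|T|\le2$. Let $Y=v(T)$ and $z=\vt(T)$.

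We first show that
\begin{equation}\label{eq:ud}
\vt(X\setminus Q)\ge z\qquad\text{for every }Q\subseteq X\cap(S\setminus T).
\end{equation}
Group the items by rounded value, and compare $X$ with the feasible set $T\cup Q$ group by group, in the order of the policy. From each group, $X$ contains some number of smallest items. As long as the two sets have equally many items in every group, $X$ has therefore used no more space than $T\cup Q$, and it takes at least as many items from the next group. If the numbers always agree, \eqref{eq:ud} holds with equality. Otherwise, consider the first group in which they differ. Up to and including this group, $X\setminus Q$ matches all items of $T$ and has an extra item. The rounded value of the extra item is at least that of the at most two later items of $T$ together. This proves \eqref{eq:ud}.

Taking $Q=\emptyset$ gives $v(X)\ge z$. If $S\setminus T\subseteq X$, then taking $Q=S\setminus T$ gives $v(X)\ge z+1-Y$. Otherwise an item of size at most $1/3$ was skipped, and $v(X)>2/3$. Hence $v(X)\ge\max\{z,\min\{2/3,\,z+1-Y\}\}$, and so
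\[
v(X)\ge\tfrac23+\psi(z),\qquad\text{where }\psi(z)=\bigl(z-\tfrac23\bigr)^+-\bigl(Y-\tfrac13-z\bigr)^+ .
\]

It remains to prove that $\E[\psi(z)]\ge0$. This is clear for $T=\emptyset$. If $|T|=1$, then $z$ has density $1/(z\ln2)$ on $(Y/2,Y]$. If $T$ consists of items of sizes $y_1\ge y_2$, then $y_1<2/3<2y_2$. Let $g$ be the rounded value of the first item. We have $z=2g$ if $g\le y_2$, and $z=3g/2$ otherwise. By Lemma~\ref{lem:round}, it thus suffices to show that $\int_r^s\psi(z)\,dz/z\ge0$ for each of the intervals
\[
(r,s]=\bigl(\tfrac12Y,\,Y\bigr],\qquad(y_1,\,2y_2],\qquad\bigl(\tfrac32y_2,\,\tfrac32y_1\bigr].
\]
In all three cases $s\le2r$. Let $e=Y-1/3-r$ and $d=s-2/3$. If $e\le0$, the integrand is non-negative, so let $e>0$. Then $r<2/3$. For the first two intervals we have $d=2e$. For the third, $e=y_1-y_2/2-1/3<y_1-1/2$, and so $d=\frac32(y_1-\frac49)>\frac32e$. In each case,
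\[
\int_r^s\psi(z)\,\frac{dz}{z}\ge\frac{d^2}{2s}-\frac{e^2}{2r}\ge\frac{9e^2}{16r}-\frac{e^2}{2r}>0 .\qedhere
\]
\end{proof}

Five items suffice for a lower bound above $9/8$ in this setting.

\begin{theorem}
For every $\delta>0$, there is an instance with unit densities for which no randomized policy is $(73/60-\delta)$-robust.
\end{theorem}
\begin{proof}
Take items of sizes $4,4,5,5,6+\varepsilon$ for a small $\varepsilon>0$. Choose the capacities $6+\varepsilon$, $8$, and $10$ with probabilities $11/20$, $5/20$, and $4/20$. Each capacity can be filled exactly, so the expected optimum exceeds $7.3$.

The first item of a deterministic policy always fits. If it has size $4$, the values packed for the three capacities are at most $4$, $8$, and $9$. If it has size $5$, they are at most $5$, $5$, and $10$. If it has size $6+\varepsilon$, no second item ever fits. The expected value is at most $6+\varepsilon$ in each case, and hence also for every randomized policy. The claim follows as $\varepsilon\to0$.
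\end{proof}

\section{Unlimited Copies}

Finally, suppose that every item may be packed arbitrarily often. A universal policy now packs each item as often as it fits before moving on to the next one. In this setting the rounded instance can be solved without loss, so the factor $1.19$ of Theorem~\ref{thm:main} disappears.

\begin{theorem}
With unlimited copies, sorting the items by non-increasing ratio $\vt(i)/l(i)$ yields a randomized universal policy with robustness factor $\ln4$. No randomized policy is $1.318$-robust on all instances.
\end{theorem}
\begin{proof}
Fix $\theta$ and a capacity for which some item fits, and let $a$ be the first such item in the order. We claim that some packing of maximum rounded value contains $a$. Let $S$ be any packing of maximum rounded value. No item of $S$ has a larger ratio than $a$. If $S$ contains an item $b$ with $\vt(b)\ge\vt(a)$, replace it by $\vt(b)/\vt(a)$ copies of $a$. Otherwise, since $\vt(S)\ge\vt(a)$, Lemma~\ref{lem:subset} gives a part of $S$ of rounded value exactly $\vt(a)$, which we replace by $a$. Neither exchange increases the size or changes the rounded value, so the claim holds.

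Repeating this argument for the remaining capacity shows that the policy maximizes the rounded value. Hence $v(\Pi(C))\ge\vt(\OPT(\I,C))$, and Lemma~\ref{lem:round} gives the factor $\ln4$. The proof of Theorem~\ref{thm:lower} uses no upper bound on the number of items of each type, so the lower bound carries over.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DKMS}
Y.~Disser, M.~Klimm, N.~Megow, and S.~Stiller.
Packing a knapsack of unknown capacity.
\emph{SIAM J. Discrete Math.}, 31(3):1477--1497, 2017. Preliminary version: arXiv:1307.2806.

\bibitem{HKM}
X.~Han, Y.~Kawase, and K.~Makino.
Randomized algorithms for online knapsack problems.
\emph{Theoret. Comput. Sci.}, 562, 2015.

\bibitem{HR}
R.~Hassin and S.~Rubinstein.
Robust matchings.
\emph{SIAM J. Discrete Math.}, 15(4), 2002.

\bibitem{KSF}
Y.~Kawase, H.~Sumita, and T.~Fukunaga.
Submodular maximization with uncertain knapsack capacity.
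\emph{SIAM J. Discrete Math.}, 33(3), 2019. arXiv:1803.02565.

\bibitem{KK}
M.~Klimm and M.~Knaack.
Maximizing a submodular function with bounded curvature under an unknown knapsack constraint.
arXiv:2209.09668, 2022.

\bibitem{KT}
Y.~Kobayashi and K.~Takazawa.
Randomized strategies for cardinality robustness in the knapsack problem.
\emph{Theoret. Comput. Sci.}, 699, 2017.

\bibitem{LH}
L.~L. Larmore and D.~S. Hirschberg.
A fast algorithm for optimal length-limited Huffman codes.
\emph{J. ACM}, 37(3), 1990.

\bibitem{MSS}
J.~Matuschke, M.~Skutella, and J.~A. Soto.
Robust randomized matchings.
\emph{Math. Oper. Res.}, 43(2), 2018. arXiv:1705.06631.

\bibitem{MM}
N.~Megow and J.~Mestre.
Instance-sensitive robustness guarantees for sequencing with unknown packing and covering constraints.
In \emph{Proc. ITCS}, 2013.

\bibitem{MRV}
S.~M\"unch, S.~Raach, and S.~de~Vries.
On packing a submodular knapsack of unknown capacity.
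Preprint, Optimization Online, 2024.

\bibitem{Yao}
A.~C. Yao.
Probabilistic computations: Toward a unified measure of complexity.
In \emph{Proc. FOCS}, 1977.

\end{thebibliography}

\end{document}
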